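\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\titleformat{\section}{\normalfont\large\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsection}{1em}{}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\EL}{\mathrm{EL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dom}{dom}
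\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Failure of L\"uck Approximation for Dirac Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that L\"uck's approximation theorem does not extend from the de Rham operator to general Dirac operators.
\begin{enumerate}[label=(\roman*)]
\item We construct a Dirac operator on a closed $8$-manifold which has nonzero $L^2$-kernel on the universal cover, although its normalized kernel dimensions tend to zero along a residual tower of finite Galois covers. Thus Kazhdan's inequality can be strict.
\item For the same operator, every number in an explicit interval is the limit along some residual tower, and there is a tower along which no limit exists.
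\item The fundamental group in this example is metabelian. No example has abelian fundamental group.
\item These results come from an exact formula, which expresses the kernel dimensions of suitable Dirac operators on finite covers through the rotation numbers of periodic orbits of a dynamical system.
\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}
Atiyah \cite{Atiyah} attached to an elliptic operator $D$ on a closed manifold $M$ the von Neumann dimension $\dim_\Gamma\ker\widetilde D$ of the $L^2$-kernel of its lift to the universal cover, where $\Gamma=\pi_1(M)$. The approximation problem asks whether this number can be recovered from finite covers.

A \emph{residual tower} is a decreasing sequence of finite-index normal subgroups $\Gamma_i\subseteq\Gamma$ with trivial intersection. For a finite-index subgroup $\Gamma'$, let $D_{\Gamma'}$ be the lift of $D$ to the corresponding cover, and put
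$$
b(D,\Gamma')=\frac{\dim\ker D_{\Gamma'}}{[\Gamma:\Gamma']}.
$$
An argument going back to Kazhdan \cite{Kazhdan} gives $\limsup_i b(D,\Gamma_i)\leq\dim_\Gamma\ker\widetilde D$ for every residual tower. The question is whether
\begin{equation}\label{eq:question}
\lim_{i\to\infty}b(D,\Gamma_i)\overset{?}{=}\dim_\Gamma\ker\widetilde D.
\end{equation}

L\"uck \cite{Luck94} proved \eqref{eq:question} for the de Rham operator. It also holds with coefficients in any flat bundle, by the work of Elek \cite{Elek} for amenable groups and of Jaikin-Zapirain \cite{Jaikin} in general. These proofs work with a finite matrix over the group ring in place of the operator. On the analytic side, there are the limit multiplicity formulas of DeGeorge--Wallach \cite{DW} for locally symmetric spaces, and convergence theorems under a uniform spectral gap \cite{Rhodes,Donnelly}. We refer to \cite{Luck16} for a survey of approximation theorems. To our knowledge, \eqref{eq:question} has remained undecided for general elliptic operators, as have the existence of the limit and its independence of the tower. In this paper we answer all three questions negatively.

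\medskip
\noindent\textbf{Limits along residual towers.}
By a \emph{Dirac operator} we mean a formally self-adjoint odd first-order differential operator on a $\bZ/2$-graded Hermitian bundle whose square has principal symbol $|\xi|^2$; see \cite[\S3.3]{BGV}. Set
$$
\beta=8\prod_{n\geq1}(1-2^{-n})=2.310\ldots.
$$

\begin{thm}\label{thm:main}
There are a closed Riemannian $8$-manifold $M$, whose fundamental group $\Gamma$ is metabelian and residually finite, and a Dirac operator $D$ on $M$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\dim_\Gamma\ker\widetilde D\geq\beta$.
\item Every number in $[0,\beta]$ is the limit of $b(D,\Gamma_i)$ along some residual tower.
\item There is a residual tower along which the set of accumulation points of $b(D,\Gamma_i)$ is $[0,\beta]$.
\end{enumerate}
\end{thm}

The manifold $M$ fibres over an elliptic curve. The operator comes from the complex which is de Rham along the fibres and Dolbeault along the base, with coefficients in a line bundle. In this sense, one holomorphic direction is enough to destroy approximation.

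Our operator differs from the Dirac operator of a Clifford connection by a term of order zero. We do not decide \eqref{eq:question} within the narrower classes of spin Dirac operators or Dolbeault operators of compact complex manifolds, and we do not determine whether equality holds in (a).

\medskip
\noindent\textbf{Small eigenvalues and the fundamental group.}
The key estimate in \cite{Luck94} bounds the normalized number of nonzero eigenvalues below $\epsilon$ by a constant times $1/|\log\epsilon|$, uniformly along the tower. For Dirac operators, no bound tending to zero with $\epsilon$ is possible.

\begin{cor}\label{cor:small}
For the operator of Theorem~\ref{thm:main}, there is a residual tower such that, for every $\epsilon>0$,
$$
\liminf_{i\to\infty}\frac{\#\{\text{eigenvalues $\lambda$ of $D_{\Gamma_i}$ with }0<|\lambda|<\epsilon\}}{[\Gamma:\Gamma_i]}\geq\beta .
$$
\end{cor}

The derived length of $\Gamma$ in Theorem~\ref{thm:main} cannot be lowered, by the following standard consequence of Floquet theory.

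\begin{prop}\label{prop:abelian}
If $\pi_1(M)$ is abelian, then \eqref{eq:question} holds for every Dirac operator and every residual tower.
\end{prop}

\medskip
\noindent\textbf{Kernel dimensions and rotation numbers.}
Let $Q$ be a finitely generated free abelian group acting on an $\bF_2$-vector space $K$, and put $G=K\rtimes Q$. Then $Q$ acts on the profinite space $X=\Hom(K,\bF_2)$. Let $J$ be a finite set. A \emph{piecewise translation} is a bijection $T$ of $X\times J$ for which there is a finite partition into clopen sets $Z\times\{j\}$, on each of which $T$ has the form $(x,j)\mapsto(gx,j')$ with $g\in Q$ and $j'\in J$ fixed.

A \emph{weight} is a function $c\colon J\to\bZ$ with $\sum_jc(j)=0$; we also regard it as a function on $X\times J$. For a periodic orbit $C$ of $T$ and $y\in C$, define
$$
d(C)=\sum_{y'\in C}c(y'),\qquad
\rot(y)=\lim_{n\to\infty}\frac1n\sum_{l=0}^{n-1}c(T^ly)=\frac{d(C)}{|C|}.
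$$
A $Q$-invariant subgroup $I\subseteq K$ of finite index gives a finite invariant set $X_I=\Hom(K/I,\bF_2)$. Its \emph{mean absolute rotation number} is
\begin{equation}\label{eq:rho}
\rho(I)=\frac1{|X_I|}\sum_{y\in X_I\times J}|\rot(y)|=\frac1{|X_I|}\sum_{C\subseteq X_I\times J}|d(C)|.
\end{equation}

Let $H=\bZ^2\rtimes\bZ$ be the integral Heisenberg group, and let $H_k=k\bZ^2\rtimes k\bZ$. Call a pair $(I,k)$ \emph{admissible} if $k\geq1$ and $kQ$ acts trivially on $K/I$. For such a pair,
$$
\Gamma(I,k)=(I\rtimes kQ)\times H_k\times k\bZ
$$
is a finite-index normal subgroup of $G\times H\times\bZ$.

\begin{thm}\label{thm:formula}
Suppose that $G$ is finitely presented. For every piecewise translation $T$ and every weight $c$, there are a closed Riemannian $8$-manifold with fundamental group $G\times H\times\bZ$ and a Dirac operator $D$ on it such that
$$
b(D,\Gamma(I,k))=4\rho(I)
$$
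for every admissible pair $(I,k)$.
\end{thm}

Without the absolute values, the sum \eqref{eq:rho} is zero for every $I$, in accordance with the multiplicativity of the index. With them, it depends on whole orbits and not only on local statistics.

\medskip
\noindent\textbf{Outline of the proofs.}
For Theorem~\ref{thm:formula}, we turn $T$ and $c$ into an elementary matrix over an integral group ring, and realize this matrix by twists along $3$-spheres in a $6$-manifold $F$. The manifold $M$ is an $F$-bundle over an elliptic curve. It carries a line bundle which is flat along the fibres, with holonomy varying holomorphically over the base. The fibrewise cohomology is a holomorphic vector bundle, which on finite covers splits according to the periodic orbits $C$ of $T$. The degree of each summand is proportional to $d(C)$. At a special value of the parameters, the summand is a sum of direct images of line bundles under isogenies, and its total cohomology has dimension equal to the absolute value of its degree. Semicontinuity gives the same equality for all summands at once when the parameters are very general.

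For Theorem~\ref{thm:main}, we take $T$ to describe a particle moving along a binary sequence, with $c$ recording its direction. Where the sequence has a run of $n$ zeros, the particle tests $n$ entries in the $n$-th row of a binary array, and it turns back if they all vanish. For an infinite random array, it never turns back with probability $\prod(1-2^{-n})$. If the rows are periodic, the probability of passing the test stops decreasing with $n$, and the particle can be trapped. The value of $\rho(I)$ is then governed by the ratio of two scales in the finite quotient, which we are free to choose.

\medskip
\noindent\textbf{Note on related work.}
The closest earlier negative result that we know is that of L\"uck--Osin \cite{LO}: approximation of the first $L^2$-Betti number fails for certain finitely generated groups. Those groups are not finitely presented, so they are not fundamental groups of closed manifolds.

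The idea of encoding dynamics on the dual of a lamplighter-type module in group ring matrices comes from the work of Austin \cite{Austin} and Grabowski \cite{Grabowski} on the Atiyah problem, and the use of Turing machines for this purpose is due to Grabowski. The passage to finitely presented groups through Baumslag's construction \cite{Baumslag} appears in \cite{GLSZ}. We make our machine invertible by retracing its computation, as in Bennett \cite{Bennett}. The correspondence between difference equations and bundles on elliptic curves is classical; see \cite{Oda,BG}.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} contains the analytic and algebraic background, together with the proof of Proposition~\ref{prop:abelian}. Theorem~\ref{thm:formula} is proved in Section~\ref{sec:formula}. Section~\ref{sec:limits} constructs the dynamical system and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:small}.

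\medskip
\noindent\textbf{Conventions.}
Manifolds are smooth and connected, and eigenvalues are counted with multiplicity. For $\tau$ in the upper half-plane $\bH$ and $w\in\bC$, we write
$$
E_\tau=\bC/(\bZ+\tau\bZ),\qquad q=e^{2\pi i\tau},\qquad z=e^{2\pi iw}.
$$
For a matrix $A$ over a group ring, $A^*$ is obtained by transposing and inverting group elements. The matrix units are $e_{ij}$, and $\EL_n$ denotes the group generated by the elementary matrices $1+ae_{ij}$ with $i\neq j$. A matrix is \emph{monomial} if each row and each column has exactly one nonzero entry.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spectra along a tower}
In this subsection, we review Kazhdan's inequality and treat abelian fundamental groups.

\begin{lemma}\label{lem:kazhdan}
Let $D$ be a Dirac operator on a closed manifold, and let $(\Gamma_i)$ be a residual tower. Let $N_i(\epsilon)$ be the number of eigenvalues of $D_{\Gamma_i}$ in $(-\epsilon,\epsilon)$. For every $\epsilon>0$,
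$$
\limsup_{i\to\infty}b(D,\Gamma_i)\leq\dim_\Gamma\ker\widetilde D\leq\liminf_{i\to\infty}\frac{N_i(\epsilon)}{[\Gamma:\Gamma_i]}.
$$
\end{lemma}

\begin{proof}
Let $\varphi$ be a Schwartz function with compactly supported Fourier transform. By finite propagation speed \cite{CGT}, the smooth kernel of $\varphi(\widetilde D)$ is supported within a bounded distance of the diagonal, and the kernel of $\varphi(D_{\Gamma_i})$ is its sum over $\Gamma_i$. Only finitely many elements of $\Gamma$ move some point of a compact fundamental domain by at most this distance. Hence
$$
\Tr\varphi(D_{\Gamma_i})=[\Gamma:\Gamma_i]\Tr_\Gamma\varphi(\widetilde D)\qquad\text{for large }i.
$$
Choose such a function $\varphi_0$ with $0\leq\varphi_0\leq1$ and $\varphi_0(0)=1$. The function $\varphi_0(Rx)$ dominates the indicator function of $\{0\}$, while $(1-x^2/\epsilon^2)\varphi_0(Rx)$ is dominated by that of $(-\epsilon,\epsilon)$. By dominated convergence, the $\Gamma$-traces of both tend to $\dim_\Gamma\ker\widetilde D$ as $R\to\infty$.
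\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:abelian}]
For a unitary character $\chi$ of $\Gamma$, let $h(\chi)$ be the dimension of the kernel of $D$ twisted by $\chi$. Then $b(D,\Gamma_i)$ is the average of $h$ over the characters trivial on $\Gamma_i$, and the Fourier transform identifies $\dim_\Gamma\ker\widetilde D$ with the integral of $h$ against Haar measure.

Locally in $\chi$, the twisted operators form a real-analytic Fredholm family. Thus $h$ is bounded, and on each component of the character group it is constant outside a proper closed real-analytic subset. In particular, it is continuous almost everywhere. The averaging measures converge weakly to Haar measure, since their Fourier transforms are the indicator functions of the subgroups $\Gamma_i$. The assertion follows.
\end{proof}

\subsection{Dirac operators on fibrations over a curve}\label{subsec:dirac}
In this subsection, we describe the operators that we use. They belong to the theory of elliptic involutive structures \cite{Treves}.

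Let $f\colon M\to E$ be a smooth fibre bundle with closed fibre $F$ over a compact Riemann surface, and put $\cV=df^{-1}(T^{0,1}E)\subseteq T_\bC M$. Call a complex vector bundle $L$ on $M$ \emph{transversely holomorphic} if it is given by transition functions which are locally pullbacks of holomorphic functions on $E$. Such a bundle is flat along each fibre.

Exterior differentiation modulo the ideal generated by $f^*\Omega^{1,0}_E$ defines a differential $\delta$ on the sections of $\bigwedge^\bullet\cV^*\otimes L$. In local product coordinates $(x,w)$,
$$
\delta=d_x+d\bar w\wedge\frac{\partial}{\partial\bar w}.
$$
Choose Hermitian metrics on $\cV$ and $L$. The annihilator of $\cV$ is spanned by $dw$ and contains no nonzero real covector. Therefore $|\xi|=\bigl|\xi|_\cV\bigr|$ defines a Riemannian metric on $M$. The symbol of $\delta$ is exterior multiplication by $i\xi|_\cV$, so the complex is elliptic, and
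$$
D_L=\delta+\delta^*
$$
is a Dirac operator. By Hodge theory, $\dim\ker D_L$ is the total dimension of the cohomology of $\delta$. We denote this number by $h(L)$.

\begin{lemma}\label{lem:leray}
Suppose that the flat bundle $L|_{f^{-1}(w)}$ has cohomology only in degree $3$ for every $w\in E$. Then these cohomology groups form a holomorphic vector bundle $\cH$ on $E$, and
$$
h(L)=h^0(E,\cH)+h^1(E,\cH).
$$
\end{lemma}

\begin{proof}
Let $\cO(L)$ be the sheaf of sections which are locally constant along the fibres and holomorphic in $w$. By the Poincar\'e and Dolbeault lemmas, the complex of $\delta$ is a fine resolution of $\cO(L)$, and this sheaf is acyclic on the product of a ball in $F$ with a small disc $U\subseteq E$.

A finite good cover of $F$ therefore represents $Rf_*\cO(L)|_U$ by a bounded complex of finite free $\cO_U$-modules, whose fibre at $w$ computes the cohomology of $L|_{f^{-1}(w)}$. Since this cohomology lies in a single degree, all the differentials have constant rank. Thus $R^if_*\cO(L)=0$ for $i\neq3$, while $\cH=R^3f_*\cO(L)$ is locally free with the stated fibres. Now apply the Leray spectral sequence.
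\end{proof}

\subsection{Difference equations and bundles on elliptic curves}
For $B\in\GL_r(\bC[z^{\pm1}])$ and $\kappa\in\bC^\times$, let $\cH(B,\kappa)$ be the bundle on $E_\tau$ whose local sections are the holomorphic solutions of
$$
v(w+1)=\kappa v(w),\qquad v(w-\tau)=B(z)v(w).
$$
If $\det B$ is a constant multiple of $z^d$, the argument principle shows that this bundle has degree $d$. By Riemann--Roch, $h^0-h^1=d$, and in particular $h^0+h^1\geq|d|$.

When $B$ is monomial, each nonzero entry is a constant multiple of a power of $z$. The \emph{exponent} of a cycle of the underlying permutation is the sum of the corresponding exponents of $z$.

\begin{lemma}\label{lem:monomial}
Suppose that $B$ is monomial, and that the exponents of its cycles are all positive, all negative, or all zero. Then, for all $\lambda\in\bC^\times$ outside a countable set, the bundle $\cH(\lambda B,\kappa)$ satisfies $h^0+h^1=|d|$.
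\end{lemma}

\begin{proof}
The bundle is a direct sum over the cycles, and the absolute values of their degrees add. We may therefore assume that there is one cycle, of length $r$. The first coordinate $v_1$ determines the others, and the only conditions on it are
$$
v_1(w+1)=\kappa v_1(w),\qquad v_1(w-r\tau)=\lambda^ra\,z^dv_1(w),
$$
where $a\in\bC^\times$ does not depend on $\lambda$. Hence the bundle is the direct image of a line bundle of degree $d$ under $E_{r\tau}\to E_\tau$. This proves the claim for $d\neq0$. For $d=0$, the Fourier expansion of $v_1$ shows that a nonzero section exists for only countably many $\lambda$, and $h^1=h^0$.
\end{proof}

\subsection{Piecewise translations and group rings}\label{subsec:groupring}
Keep the notation preceding Theorem~\ref{thm:formula}, and put $m=|J|$. Sending $a\in K$ to the function $x\mapsto(-1)^{x(a)}$ identifies $\bQ[K]$ with the ring of locally constant rational-valued functions on $X$. Summing over the pieces of $T$, define
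$$
\sT=\sum g\,\mathbf 1_Z\,e_{j'j}\in M_m(\bQ[G]).
$$
Composition of piecewise translations corresponds to multiplication of these matrices, and $\sT^*$ is the matrix of $T^{-1}$. Thus $\sT^*=\sT^{-1}$.

Let $(I,k)$ be admissible. For a character $\nu$ of $Q/kQ$, let $V_\nu$ be the representation of $G$ with basis $[x]$, $x\in X_I$, given by
$$
a[x]=(-1)^{x(a)}[x]\quad(a\in K),\qquad g[x]=\nu(g)[gx]\quad(g\in Q).
$$
By the Fourier transform on $K/I$, this is the representation of $G/(I\rtimes kQ)$ induced from $\nu$. Hence $\bigoplus_\nu V_\nu$ is the regular representation of that group. The space $V_\nu^m$ has a basis indexed by $X_I\times J$, in which $\sT$ is monomial with underlying permutation $T$.

\section{Kernel dimensions as rotation numbers}\label{sec:formula}
In this section we prove Theorem~\ref{thm:formula}. We write $H=\langle\eta,\zeta,\sigma\rangle$, where $\eta$ is central and $\sigma\zeta\sigma^{-1}=\zeta\eta^{-1}$, and set
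$$
\Pi=G\times\langle\eta,\zeta\rangle,\qquad
\Gamma=G\times H\times\langle\vartheta\rangle=(\Pi\rtimes\langle\sigma\rangle)\times\langle\vartheta\rangle .
$$

\subsection{Realizing elementary matrices}
Choose a closed oriented $4$-manifold $Y_0$ with fundamental group $G$. Put $Y=Y_0\times S^1\times S^1$, where the circles represent $\eta$ and $\zeta$. A linear automorphism of the torus gives an orientation-preserving diffeomorphism of $Y$ which fixes the base point and induces conjugation by $\sigma$ on $\pi_1(Y)=\Pi$. After an isotopy fixing the base point, it is the identity near a closed ball $\Delta$ around that point.

Fix $n\geq2$. Replace $\Delta$ by the punctured connected sum $F^\circ$ of $n$ copies of $S^3\times S^3$, obtaining
$$
F=Y\,\#\,n(S^3\times S^3),\qquad\pi_1(F)=\Pi .
$$
The diffeomorphism extends by the identity to a diffeomorphism $\phi_0$ of $F$. Choose a lift of $F^\circ$ to the universal cover $\widetilde F$, and let $\widetilde\phi_0$ be the lift which fixes it pointwise. The standard spheres in this copy of $F^\circ$ give classes $u_1,\ldots,u_n,u'_1,\ldots,u'_n\in H_3(\widetilde F,\bZ)$, with intersection numbers
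$$
gu_i\cdot hu'_j=\delta_{gh}\delta_{ij},\qquad gu_i\cdot hu_j=gu'_i\cdot hu'_j=0\qquad(g,h\in\Pi).
$$
Let $\mathbf u$ be the column formed by these $2n$ classes. For $A\in\GL_n(\bZ[\Pi])$, put $\widehat A=\diag(A,(A^*)^{-1})$.

\begin{lemma}\label{lem:twists}
For every $A\in\EL_n(\bZ[\Pi])$, there is a $\Pi$-equivariant diffeomorphism $\psi$ of $\widetilde F$ with $\psi_*\mathbf u=\widehat A\mathbf u$.
\end{lemma}

\begin{proof}
An embedded $3$-sphere in $F$ has a tubular neighbourhood $S^3\times D^3$, since $\pi_2(SO(3))=0$. Choose a smooth map $\gamma\colon D^3\to S^3=SU(2)$ which equals $1$ near the boundary and has degree $\pm1$. The twist $(p,v)\mapsto(p\gamma(v),v)$ extends by the identity to $F$. Performing it on all lifts of the neighbourhood gives an equivariant diffeomorphism of $\widetilde F$.

The twist changes a normal disc by adding to it a copy of the sphere, up to sign. Thus, if $s$ is the class of a lift of the sphere, then for the appropriate sign of $\deg\gamma$ it acts on $H_3(\widetilde F,\bZ)$ by
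$$
t_s(x)=x+\sum_{h\in\Pi}(x\cdot hs)\,hs .
$$

Let $i\neq j$ and $g\in\Pi$. The spheres representing $u_j$ and $u'_i$ are disjoint in $F$. Joining them by a tube along a suitable arc gives an embedded sphere with $s=gu_j+u'_i$. All translates of $u_j$ and $u'_i$ are mutually orthogonal, so
$$
t_st_{u_j}^{-1}t_{u'_i}^{-1}(x)=x+\sum_{h\in\Pi}\bigl((x\cdot hu'_i)\,hgu_j+(x\cdot hgu_j)\,hu'_i\bigr).
$$
This map sends $u_i$ to $u_i+gu_j$ and $u'_j$ to $u'_j-g^{-1}u'_i$, and fixes the other entries of $\mathbf u$. It therefore realizes $A=1+ge_{ij}$. These matrices generate $\EL_n(\bZ[\Pi])$, and the realizable matrices form a group.
\end{proof}

\subsection{The manifold and its cohomology bundles}\label{subsec:manifold}
Fix $A\in\EL_n(\bZ[\Pi])$, a diffeomorphism $\psi$ as in Lemma~\ref{lem:twists}, and parameters $(\tau,\lambda)\in\bH\times\bC^\times$. Let $\Gamma$ act on $\widetilde F\times\bC$ by
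$$
g(p,w)=(gp,w)\ \ (g\in\Pi),\qquad
\sigma(p,w)=(\psi\widetilde\phi_0(p),w+\tau),\qquad
\vartheta(p,w)=(p,w+1).
$$
This is an action, because $\psi$ commutes with $\Pi$ and $\widetilde\phi_0$ conjugates $\Pi$ as $\sigma$ does. It is free, proper and cocompact. The quotient $M$ is a closed $8$-manifold with fundamental group $\Gamma$, and it fibres over $E_\tau$ with fibre $F$.

For $\gamma=g\eta^a\zeta^b\sigma^l\vartheta^{l_0}$ with $g\in G$, put
$$
\jmath(\gamma,w)=q^{a+bl}z^b\lambda^{-l}.
$$
The exponents in $H$ multiply by the rule $(a,b,l)(a',b',l')=(a+a'-lb',b+b',l+l')$, which gives the cocycle identity $\jmath(\gamma\gamma',w)=\jmath(\gamma,\gamma'w)\jmath(\gamma',w)$. Let $L$ be the transversely holomorphic line bundle on $M$ with this factor of automorphy.

If $\varrho\colon\Gamma\to\GL(V)$ is a finite-dimensional representation, the sections of $L\otimes V$ are the functions $s$ with $s(\gamma(p,w))=\jmath(\gamma,w)\varrho(\gamma)s(p,w)$. On the fibre over $w$, this is the flat bundle with monodromy
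$$
\varrho_w\colon\Pi\to\GL(V),\qquad
\varrho_w|_G=\varrho|_G,\quad\varrho_w(\eta)=q\varrho(\eta),\quad\varrho_w(\zeta)=z\varrho(\zeta).
$$

\begin{prop}\label{prop:bundle}
Suppose that $\varrho$ has finite image and that $\varrho(\vartheta)$ is a scalar $\kappa$. Let
$$
B(z)=\varrho(\sigma)^{-1}\varrho_w(\widehat A),
$$
acting on $V^{2n}$. Then $h(L\otimes V)=h^0(E_\tau,\cH)+h^1(E_\tau,\cH)$, where $\cH=\cH(\lambda B,\kappa)$.
\end{prop}

\begin{proof}
We first compute the cohomology of a fibre, with coefficients $\varrho_w$ throughout. Every eigenvalue of $\varrho_w(\eta)$ has modulus $|q|<1$. Since $\eta$ is represented by a circle factor of $Y$, it follows that $H^\bullet(Y)=0$. By excision, $H^i(F,F^\circ)=H^i(Y,\Delta)$, which is $V$ for $i=1$ and zero otherwise. We also have $H^0(F)=0$, so the connecting map from $H^0(F^\circ)=V$ to $H^1(F,F^\circ)$ is an isomorphism. The space $F^\circ$ is homotopy equivalent to a wedge of $2n$ spheres of dimension $3$. The exact sequence of the pair now shows that $H^i(F)=0$ for $i\neq3$, and that taking periods over $\mathbf u$ gives an isomorphism
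$$
H^3(F)\xrightarrow{\ \sim\ }V^{2n}.
$$

Thus Lemma~\ref{lem:leray} applies, and the periods trivialize the pullback of the cohomology bundle to $\bC$. A local section over $E_\tau$ gives period maps $\alpha_w\colon H_3(\widetilde F,\bZ)\to V$ satisfying
$$
\alpha_{\gamma w}(\gamma x)=\jmath(\gamma,w)\varrho(\gamma)\alpha_w(x)\qquad(\gamma\in\Gamma).
$$
Put $v(w)=\alpha_w(\mathbf u)$. For $\gamma=\vartheta$, this relation reads $v(w+1)=\kappa v(w)$. Since $\widetilde\phi_0$ fixes $\mathbf u$, we have $\sigma\mathbf u=\widehat A\mathbf u$, so for $\gamma=\sigma$ it reads
$$
\varrho_{w+\tau}(\widehat A)\,v(w+\tau)=\lambda^{-1}\varrho(\sigma)v(w).
$$
Replacing $w$ by $w-\tau$ gives the equations defining $\cH(\lambda B,\kappa)$.
\end{proof}

\subsection{Specialization to a monomial matrix}
The matrix $\sT$ has rational coefficients, whereas Lemma~\ref{lem:twists} requires integral ones. In this subsection, we use the central element $\eta$ to clear the denominators, and then complete the proof.

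Choose an integer $r\geq1$ such that $r\sT$ has entries in $\bZ[G]$, and put
$$
s=r(\eta+\eta^{-1}-3).
$$
This element is central, and $s^*=s$. Take $n=2m$, and consider the block matrices
$$
U_+=\begin{pmatrix}1&s\sT\\0&1\end{pmatrix},\quad
U_-=\begin{pmatrix}1&0\\-s\sT^{-1}&1\end{pmatrix},\quad
\Omega=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
Z=\begin{pmatrix}\zeta^c&0\\0&\zeta^c\end{pmatrix},
$$
where $\zeta^c=\diag(\zeta^{c(j)})_{j\in J}$. All four lie in $\EL_n(\bZ[\Pi])$. For $Z$, this holds because it is a diagonal matrix of determinant one over $\bZ[\zeta^{\pm1}]$. We have $(U_\pm^*)^{-1}=U_\mp$, $(\Omega^*)^{-1}=\Omega$ and $(Z^*)^{-1}=Z$. Define
\begin{equation}\label{eq:A}
A=U_+U_-U_+\Omega Z,\qquad\text{so that}\qquad(A^*)^{-1}=U_-U_+U_-\Omega Z .
\end{equation}
In any representation in which $s$ acts as $1$, both triple products become $\left(\begin{smallmatrix}0&\sT\\-\sT^{-1}&0\end{smallmatrix}\right)$. In such a representation,
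\begin{equation}\label{eq:special}
\widehat A=\diag(\sT\zeta^c,\ \sT^{-1}\zeta^c,\ \sT\zeta^c,\ \sT^{-1}\zeta^c).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Construct $M$ and $L$ from the matrix \eqref{eq:A}, and let $D=D_L$. We show that the formula holds for very general $(\tau,\lambda)$.

Fix an admissible pair $(I,k)$. For a character $\chi$ of $\langle\eta,\zeta\rangle/\langle\eta^k,\zeta^k\rangle$, let $W_\chi$ be the induced representation of $H/H_k$. It has a basis indexed by $\bZ/k$, in which $\eta$ is the scalar $\chi(\eta)$, the element $\zeta$ is diagonal, and $\sigma$ is the cyclic shift. The regular representation of $\Gamma/\Gamma(I,k)$ is the direct sum of the representations
$$
V=V_\nu\otimes W_\chi\otimes\kappa,
$$
where $\vartheta$ acts by the $k$-th root of unity $\kappa$. Each has dimension $k|X_I|$, and $\dim\ker D_{\Gamma(I,k)}$ is the sum of the numbers $h(L\otimes V)$. By \eqref{eq:rho}, it suffices to prove
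\begin{equation}\label{eq:goal}
h(L\otimes V)=4k\sum_{C\subseteq X_I\times J}|d(C)|.
\end{equation}

For a $T$-orbit $C$, let $V_C\subseteq V_\nu^m$ be the span of the basis vectors indexed by $C$. The subspace $V_C\otimes W_\chi$ of $V^m$ is preserved by $\sT^{\pm1}$, $\zeta^c$ and $\sigma$. The element $s$ acts through $\varrho_w$ as the scalar
\begin{equation}\label{eq:scalar}
r\bigl(q\chi(\eta)+(q\chi(\eta))^{-1}-3\bigr).
\end{equation}
Hence the matrix $B$ of Proposition~\ref{prop:bundle} preserves $(V_C\otimes W_\chi)^4$, and $\cH(\lambda B,\kappa)=\bigoplus_C\cH_C$. On this subspace, only the four blocks $\zeta^c$ depend on $z$, and each has determinant a constant times $z^{kd(C)}$. Therefore $\deg\cH_C=4kd(C)$, and
\begin{equation}\label{eq:lower}
h^0(\cH_C)+h^1(\cH_C)\geq4k|d(C)|.
\end{equation}

The bundles $\cH_C$ on $E_\tau$ form a holomorphic family over $\bH\times\bC^\times$. By Grauert's semicontinuity theorem \cite[Chapter~10]{GR}, the parameters for which \eqref{eq:lower} is strict form a closed analytic subset. We claim that this subset is proper.

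Let $x_0\in(0,1)$ satisfy $x_0+x_0^{-1}=3+1/r$, and choose $\tau$ with $q\chi(\eta)=x_0$. Then \eqref{eq:scalar} equals $1$, and $B$ is monomial by \eqref{eq:special}. On each of its four blocks, the underlying permutation of $C\times\bZ/k$ is $(y,l)\mapsto(T^{\pm1}y,l-1)$, and the entry in the column $(y,l)$ is a constant times $z^{c(y)}$. Every cycle covers $C$ a positive number of times, so its exponent is a positive multiple of $d(C)$. Lemma~\ref{lem:monomial} gives equality in \eqref{eq:lower} for some $\lambda$, proving the claim.

There are countably many choices of $(I,k,\nu,\chi,\kappa,C)$. By Baire's theorem, some $(\tau,\lambda)$ lies outside all the corresponding analytic subsets. For this choice, \eqref{eq:lower} is always an equality, and Proposition~\ref{prop:bundle} gives \eqref{eq:goal}.
\end{proof}

\section{Limits along residual towers}\label{sec:limits}
The following statement supplies the dynamical input for Theorem~\ref{thm:main}.

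\begin{prop}\label{prop:dynamics}
There are a finitely presented group $G=K\rtimes Q$, a piecewise translation $T$, a weight $c$, and finite-index $Q$-invariant subgroups $I_{a,b}\subseteq K$, decreasing in each of $a,b\geq1$, with the following properties. If $a_i,b_i\to\infty$, then $\bigcap_iI_{a_i,b_i}=0$. If in addition $4^{-a_i}\log_2b_i\to t\in[0,\infty]$, then
$$
\rho(I_{a_i,b_i})\longrightarrow2e^{-t}\prod_{n\geq1}(1-2^{-n}).
$$
\end{prop}

Before giving the construction, we derive the results of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:formula} to these data. The group $\Gamma=G\times H\times\bZ$ is metabelian. Given nondecreasing sequences $a_i,b_i\to\infty$, choose $k_i\to\infty$ such that $k_i$ divides $k_{i+1}$ and $(I_{a_i,b_i},k_i)$ is admissible. Then $\Gamma_i=\Gamma(I_{a_i,b_i},k_i)$ is a residual tower, and
$$
b(D,\Gamma_i)\longrightarrow e^{-t}\beta\qquad\text{whenever}\qquad4^{-a_i}\log_2b_i\longrightarrow t .
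$$
Take $a_i=i$, with $\log_2b_i=\lceil4^it\rceil+i$ for $t<\infty$ and $\log_2b_i=5^i$ for $t=\infty$. This proves (b). The case $t=0$ and Lemma~\ref{lem:kazhdan} give (a).

For every $t$, the pairs just chosen eventually exceed any given pair in both coordinates. We can therefore choose increasing sequences for which $4^{-a_i}\log_2b_i$ accumulates at every point of $[0,\infty]$. This proves (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
Take a tower with $b(D,\Gamma_i)\to0$, and combine Theorem~\ref{thm:main}(a) with the second inequality of Lemma~\ref{lem:kazhdan}.
\end{proof}

\subsection{The group and its finite quotients}
For $d=1,2$, let
$$
R_d=\bF_2[x_l^{\pm1},(1+x_l)^{-1}:1\leq l\leq d],
$$
and let $Q_d\cong\bZ^{2d}$ be the group of units generated by the elements $x_l$ and $1+x_l$. The next lemma is a case of Baumslag's construction \cite{Baumslag}.

\begin{lemma}
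The group $R_d\rtimes Q_d$ is finitely presented.
\end{lemma}

\begin{proof}
By the theorem of Bieri--Strebel \cite{BS}, it suffices to show that, for each nonzero homomorphism $v\colon Q_d\to\bR$, the module $R_d$ is finitely generated over the monoid ring of $\{v\geq0\}$ or that of $\{v\leq0\}$. For some $l$, the values of $v$ on $1$, $x_l$ and $1+x_l$ are not all equal. After replacing $v$ by $-v$ if necessary, their minimum is attained exactly once. These three units sum to zero, so division by the minimal one gives $1=g_1+g_2$ with $v(g_1),v(g_2)>0$. Every $g\in Q_d$ equals $g(g_1+g_2)^N$, which for large $N$ is a sum of elements of $\{v\geq0\}$. Thus $1$ generates the module.
\end{proof}

Take $K=R_2\oplus R_1$ and $Q=Q_2\times Q_1$. Then $G$ is a product of two finitely presented groups. Write a point of $X$ as $x=(\omega,\xi)$, and put
$$
\omega(i,j)=\omega(x_1^ix_2^j),\qquad\xi(i)=\xi(x_1^i).
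$$
The group $Q$ contains shifts $S_1,S_2$ acting only on $\omega$, and a shift $S$ acting only on $\xi$, with
$$
(S_1\omega)(i,j)=\omega(i+1,j),\qquad(S_2\omega)(i,j)=\omega(i,j+1),\qquad(S\xi)(i)=\xi(i+1).
$$

Let $p(x)=1+x+x^2$, and define
$$
I_{a,b}=\bigl(p(x_1)^a,p(x_2)^b\bigr)\oplus\bigl(p(x_1)^b\bigr)\subseteq R_2\oplus R_1,\qquad X_{a,b}=X_{I_{a,b}}.
$$
Since $p$ is prime to $x(1+x)$, any $2b$ consecutive powers of $x_1$ form a basis of $R_1/(p^b)$. The quotient of $R_2$ is the tensor product $R_1/(p^a)\otimes R_1/(p^b)$. A nonzero element of $R_d$ is a unit times a polynomial, so it survives in these quotients when $a$ and $b$ are large. This proves the assertion about intersections in Proposition~\ref{prop:dynamics}.

\subsection{A reversible walk}
In this subsection, we construct $T$ and $c$. Define a partial map $P$ of $X\times\{0,1,2\}$ by the following four rules, where $x=(\omega,\xi)$:
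$$
\begin{array}{ll}
P(x,0)=(Sx,1)&\text{if }\xi(0)=1\text{ and }\xi(1)=0,\\[2pt]
P(x,1)=(SS_2x,1)&\text{if }\xi(0)=0,\\[2pt]
P(x,1)=(S^{-1}x,2)&\text{if }\xi(0)=1,\\[2pt]
P(x,2)=(S^{-1}S_1x,2)&\text{if }\xi(0)=0\text{ and }\omega(0,0)=0.
\end{array}
$$
The images of the first two rules are distinguished by $\xi(-1)$, and those of the last two by $\xi(1)$. Hence $P$ is injective. Its image does not meet $X\times\{0\}$, and its domain does not meet
$$
\mathrm{Acc}=\{(x,2):\xi(0)=1\}.
$$
Call $x$ \emph{accepted} if the forward $P$-orbit of $(x,0)$ ends in $\mathrm{Acc}$. In state $1$, the map crosses a run of zeros of $\xi$, moving up one row of $\omega$ at each step. In state $2$, it crosses the run backwards, testing one entry of that row at each step. Thus $x$ is accepted if and only if, for some $n\geq1$,
\begin{equation}\label{eq:accept}
\xi(0)\xi(1)\cdots\xi(n+1)=10^n1\qquad\text{and}\qquad\omega(0,n)=\cdots=\omega(n-1,n)=0,
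\end{equation}
where $10^n1$ denotes the word with $n$ zeros between two ones.

Let $J=\{0,1,2\}\times\{\rightarrow,\leftarrow\}\times\{\pm1\}$. For $y=(x,i)\in X\times\{0,1,2\}$, set
\begin{align*}
T(y,\rightarrow,\epsilon)&=
\begin{cases}
(Py,\rightarrow,\epsilon)&\text{if }y\in\dom P,\\
(y,\leftarrow,-\epsilon)&\text{if }y\in\mathrm{Acc},\\
(y,\leftarrow,\epsilon)&\text{otherwise},
\end{cases}\\
T(y,\leftarrow,\epsilon)&=
\begin{cases}
(P^{-1}y,\leftarrow,\epsilon)&\text{if }y\in\im P,\\
((S^\epsilon x,0),\rightarrow,\epsilon)&\text{if }i=0,\\
(y,\rightarrow,\epsilon)&\text{otherwise}.
\end{cases}
\end{align*}
A point $(y,\rightarrow,\epsilon)$ has exactly one preimage. It is given by the first, fifth or sixth line, according as $y\in\im P$, $i=0$, or neither. Likewise, $(y,\leftarrow,\epsilon)$ has exactly one preimage, given by the fourth, second or third line according as $y\in\dom P$, $y\in\mathrm{Acc}$, or neither. All the conditions are clopen, so $T$ is a piecewise translation. Define the weight by $c(0,\leftarrow,\epsilon)=\epsilon$, and $c=0$ on the rest of $J$.

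\begin{lemma}\label{lem:walk}
Let $\mu(a,b)$ be the proportion of points of $X_{a,b}$ whose $S$-orbit contains no accepted point. Then $\rho(I_{a,b})=2\mu(a,b)$.
\end{lemma}

\begin{proof}
For $x\in X_{a,b}$, the forward $P$-orbit of $(x,0)$ terminates. Indeed, $P$ is injective, the set $X_{a,b}$ is finite, and $(x,0)\notin\im P$. Starting from $((x,0),\rightarrow,\epsilon)$, the map $T$ follows this orbit to its end and then retraces it, changing the sign exactly when $x$ is accepted. The first return map of $T$ to the support of $c$ is therefore
$$
(x,\epsilon)\longmapsto
\begin{cases}
(S^\epsilon x,-\epsilon)&\text{if $S^\epsilon x$ is accepted},\\
(S^\epsilon x,\epsilon)&\text{otherwise}.
\end{cases}
$$
A $T$-orbit missing the support of $c$ has $d(C)=0$. For any other orbit, $d(C)$ is the sum of the signs along the corresponding cycle of the return map.

An $S$-orbit of length $\ell$ with no accepted point carries two such cycles, with $d(C)=\pm\ell$. Suppose instead that the $S$-orbit of $x$ contains an accepted point. Then the integers $j$ for which $S^jx$ is accepted form a nonempty periodic set, and the walk on $\bZ$ with steps $\epsilon$ turns back whenever it reaches this set. The walk is bounded, so $d(C)=0$ for all the cycles over this $S$-orbit. Summing over the $S$-orbits proves the lemma.
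\end{proof}

\subsection{The two scales}
It remains to estimate $\mu(a,b)$. We choose $(\omega,\xi)$ uniformly in $X_{a,b}$, so that $\omega$ and $\xi$ are independent. Let $\cL(\xi)$ be the set of $n\geq1$ for which the word $10^n1$ occurs in $\xi$.

\begin{lemma}\label{lem:runs}
We have $\cL(\xi)\subseteq[1,2b-1]$. Moreover, fix $0<\delta<1$ and put $\ell=\log_2b$. With probability tending to $1$ as $b\to\infty$,
$$
\bZ\cap[1,(1-\delta)\ell]\subseteq\cL(\xi)\subseteq[1,(1+\delta)\ell].
$$
\end{lemma}

\begin{proof}
Any $2b$ consecutive entries of $\xi$ are independent uniform bits, and they determine $\xi$. In particular, $\xi=0$ if they all vanish, which proves the first assertion.

Choose $e$ with $b\leq2^e<2b$. Then $p^b$ divides $(1+x^3)^{2^e}=1+x^{3\cdot2^e}$, so $\xi$ has period less than $6b$. For large $b$, the probability that it has $\lceil(1+\delta)\ell\rceil$ consecutive zeros is therefore at most $6b\cdot2^{-(1+\delta)\ell}=6b^{-\delta}$.

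Now let $1\leq n\leq(1-\delta)\ell$. For large $b$, an interval of length $2b$ contains at least $b/(\ell+2)$ disjoint blocks of length $n+2$. Independently, each of them spells $10^n1$ with probability at least $b^{\delta-1}/4$. The probability that some such $n$ is missing from $\cL(\xi)$ is thus at most $\ell\exp(-b^\delta/(4\ell+8))$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dynamics}]
The rows $\omega(\cdot,n)$ with $0\leq n<2b$ are independent, and each is a uniformly chosen linear functional on $R_1/(p^a)$. Hence the second condition in \eqref{eq:accept} holds with probability $2^{-\min(n,2a)}$, independently for $1\leq n<2b$. The $S$-orbit of $(\omega,\xi)$ has no accepted point exactly when this condition fails for every $n\in\cL(\xi)$. Averaging first over $\omega$ gives
$$
\mu(a,b)=\mathbb E_\xi\prod_{n\in\cL(\xi)}\bigl(1-2^{-\min(n,2a)}\bigr).
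$$

For an integer $N\geq1$, put
$$
\mu_a(N)=\prod_{n=1}^{N}\bigl(1-2^{-\min(n,2a)}\bigr)
=(1-4^{-a})^{\max(N-2a,0)}\prod_{n=1}^{\min(N,2a)}(1-2^{-n}).
$$
Let $N_\pm=\lfloor(1\pm\delta)\log_2b\rfloor$. By Lemma~\ref{lem:runs},
$$
\mu_a(N_+)-o(1)\leq\mu(a,b)\leq\mu_a(N_-)+o(1)
$$
as $b\to\infty$, uniformly in $a$. If $a,b\to\infty$ and $4^{-a}\log_2b\to t$, then
$$
\mu_a(N_\pm)\longrightarrow e^{-(1\pm\delta)t}\prod_{n\geq1}(1-2^{-n}).
$$
Since $\delta$ is arbitrary, $\mu(a,b)$ tends to $e^{-t}\prod_{n\geq1}(1-2^{-n})$. Lemma~\ref{lem:walk} completes the proof.
\end{proof}

\end{document}
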